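\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Prepotentials from normal coordinates]
{Pseudo-hyperk\"ahler prepotentials\\ from normal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the parametrisation, by free
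holomorphic prepotentials, of the local isometry classes of real analytic
pseudo-hyperk\"ahler metrics of signature $(4p,4q)$. The metric of a
prepotential is obtained by one application of the inverse function theorem.
The prepotential of a metric is read off in geodesic normal coordinates, and
is an explicit integral of the curvature along null geodesics. The statement
published by Devchand and Spiro needs corrections, notably a reality
condition. An appendix shows by counterexamples that they are necessary.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the description of real analytic
pseudo-hyperk\"ahler metrics, near a point, by one free holomorphic function.

Let $\HK_{p,q}$ be the set of isometry classes of germs of such metrics of
signature $(4p,4q)$, and put $n=p+q$. A \emph{prepotential} is a holomorphic
function $\cL(z,U)$, defined near $\{0\}\times\Sp_1(\bC)$ in
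$\bC^{2n}\times\Sp_1(\bC)$, which has a prescribed homogeneity and is
$O(z^3)$. No field equation is imposed on it. Prepotentials carry an algebraic
conjugation $\cL\mapsto\wt\cL$, whose fixed points are called real. We prove:
\begin{itemize}
\item[A)] Every prepotential determines a germ of a holomorphic hyperk\"ahler
metric, unique up to isometry. If the prepotential is real, this metric has a
real slice of signature $(4p,4q)$.
\item[B)] Every class in $\HK_{p,q}$ comes from a real prepotential, which is
given by a closed formula in the curvature.
\end{itemize}
Hence:

\smallskip\noindent
\emph{Assigning to $\cL$ the metric of $\frac12(\cL+\wt\cL)$ defines an
explicit surjection from the space of all prepotentials onto $\HK_{p,q}$.}
\smallskip

This is the main theorem of Devchand and Spiro \cite{DS}, in corrected form.
In \cite{DS} a real metric is attached to every $\cL$, real or not, and terms
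of degree one and two in $z$ are allowed. In that form the assertion is false.
The function $(z^1)^4$ yields no Riemannian metric, and for a certain
quadratic function the construction breaks down altogether. Whenever terms of
low degree are admissible they can be removed, so our hypotheses lose nothing.
We also work with germs along $\Sp_1(\bC)$, where \cite{DS} uses product
neighbourhoods. These points are dealt with in the appendix.

The correspondence was found by Galperin, Ivanov, Ogievetsky and Sokatchev
\cite{GIOS2,GIOS3}. The prepotential, the bridge equation, the normal gauge
and the Green function \cite{GIOS1} used below all come from their work. The
treatment in \cite{DS} passes through holonomy bundles, complex $G$-structures
and special frames on them. A second route is twistor theory \cite{P1,HKLR},
where $\cL$ appears as the Hamiltonian of a deformed $\bar\p$-operator; see
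\cite[Sect.~2]{AMS}, the account closest to ours. That route requires the
twistor space, a family of Darboux charts on its fibres, and Kodaira's theorem
on deformations of submanifolds. We take from it the encoding of a metric by a
quadratic pencil of closed $2$-forms, together with the Liouville argument
which produces the pencil \cite{Gi,HKLR}. Describing a field by its curvature
on a light cone is an idea of Penrose \cite{P2} and Newman \cite{N}; a footnote
in \cite{AMS} points out that the twistor Hamiltonian can be built from such
data.

Our proof rests on two observations. For A), the Green operator is bounded in
the supremum norm, so the bridge is the solution of a single fixed point
equation, and only one of the three components of the bridge of \cite{DS} is
needed. For B), the exponential map already supplies the Darboux charts, in a
form which respects homogeneity and reality. We know of no earlier source for
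this argument, or for the resulting formula \eqref{formula}. Besides basic
Riemannian geometry, we use only Cauchy's formula and the Liouville, Frobenius
and inverse function theorems. No result of \cite{DS} or of twistor theory
enters the proof.

\smallskip
\emph{Structure of the paper.} Section \ref{basic} fixes notation and encodes
metrics by pencils. The theorems are stated in Sect.~\ref{main}. After a lemma
on $\Sp_1(\bC)$ in Sect.~\ref{harm}, they are proved in Sect.~\ref{pfA} and
\ref{pfB}. Section \ref{recipe} gives the recipe and an example. The appendix
translates the results into the frame language of \cite{DS} and contains the
counterexamples.

\section{Basic notions}\label{basic}

\subsection{Charge}
We write $U\in\Sp_1(\bC)=\mathrm{SL}_2(\bC)$ as a pair of columns
$(u_+,u_-)$, with $\langle u_+,u_-\rangle:=u^1_+u^2_--u^2_+u^1_-=1$. The
compact form is $\Sp_1=\mathrm{SU}_2$. Put
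\[
H_{++}=u^i_+\frac{\p}{\p u^i_-},\qquad H_{--}=u^i_-\frac{\p}{\p u^i_+},\qquad
H_0=[H_{++},H_{--}].
\]
A function $f(U)$ has \emph{charge} $k$ if
$f(\lambda u_+,\lambda^{-1}u_-)=\lambda^kf(U)$ for $|\lambda|=1$, that is, if
$H_0f=kf$.

Let $W=\bC^{2n}$, with symplectic form $\om$, and let $V$ be the space of
complex $2n\times2$ matrices. Functions of $(x,U)\in V\times\Sp_1(\bC)$ or of
$(z,U)\in W\times\Sp_1(\bC)$ are holomorphic germs along
$\{0\}\times\Sp_1(\bC)$. In defining their charge, $x$ is held fixed and $z$ is
replaced by $\lambda z$. The operators $H_{\pm\pm}$ act on $U$ only, while $d$
and pull-backs are taken with $U$ fixed.

\subsection{The flat model}
For $\xi,\eta\in V$ and $u\in\bC^2$, write $\xi_\pm=\xi u_\pm$ and
\[
\Om^o_u(\xi,\eta)=\om(\xi u,\eta u),\qquad
g^o(\xi,\eta)=\om(\xi_+,\eta_-)-\om(\xi_-,\eta_+).
\]
The form $g^o$ is symmetric, nondegenerate and independent of $U$.

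Fix an antilinear map $j$ of $W$ with $j^2=-1$ and
$\om(jz,jw)=\overline{\om(z,w)}$, such that the hermitian form $\om(z,jw)$ has
signature $(2p,2q)$. On $\bC^2$ put $j(a,b)=(-\bar b,\bar a)$, and let
$jU=(ju_+,ju_-)$. Then $\tau(\xi)=j\xi j^{-1}$ is a real structure on $V$. Its
fixed space $V^\tau$ consists of the matrices $(z,jz)$, and there $g^o$ has
signature $(4p,4q)$.

\subsection{Pencils}
\begin{definition}
A \emph{pencil} is a germ at $0\in V$ of a family $\Om_u$, $u\in\bC^2$, of
closed holomorphic $2$-forms of rank at most $2n$, homogeneous quadratic in
$u$ and equal to $\Om^o_u$ at $0$. It is \emph{real} if
$\tau^*\Om_{ju}=\overline{\Om_u}$. \emph{Isomorphisms} of pencils are
coordinate changes $x\mapsto x+O(x^2)$ which carry one family to the other.
\end{definition}

The next lemma is known in substance (see \cite{Gi} and
\cite[Lemma 6.8]{H}). We include a proof.

\begin{lem}\label{pencil}
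{\rm a)} A pencil determines a holomorphic metric $g$ such that $(\Om,g)$ is
linearly isomorphic to $(\Om^o,g^o)$ at each point. The forms $\Om_u$ and
their kernels $D_u$, $u\neq0$, are parallel.

{\rm b)} A real pencil induces on $V^\tau$ a germ of a real analytic
pseudo-hyperk\"ahler structure of signature $(4p,4q)$, and every such germ
arises in this way. Isomorphisms between real pencils commute with $\tau$.
\end{lem}

\begin{proof}
a) Near $0$ the tangent space is $D_{(0,1)}\oplus D_{(1,0)}$. In this
splitting
\[
\Om_{(1,t)}=\begin{pmatrix}a+tr&tc\\-tc^T&ts+t^2b\end{pmatrix},
\]
with $a$ and $b$ invertible. The rank condition says that
$ts+t^2b+t^2c^T(a+tr)^{-1}c=0$ for small $t$. The coefficients of $t$, $t^2$
and $t^3$ give in turn $s=0$, then $b=-c^Ta^{-1}c$ (so $c$ is invertible), and
then $r=0$. Hence $\Om_{(1,t)}$ is the pull-back of $a$ by
$(\xi_1,\xi_2)\mapsto\xi_1+ta^{-1}c\,\xi_2$, and $\Om$ is pointwise isomorphic
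to $\Om^o$.

Let $P_U$ be $+1$ on $D_{u_-}$ and $-1$ on $D_{u_+}$, and put
\begin{equation}\label{metric}
\Theta_U=\Om_{u_++u_-}-\Om_{u_+}-\Om_{u_-},\qquad
g=\Theta_U(P_U\,\cdot\,,\cdot).
\end{equation}
In the flat model this gives $g^o$. So $g$ is a metric, independent of $U$,
and each $D_u$ is maximal isotropic. As the kernel of a closed form, $D_u$ is
integrable. For sections $Y,Z$ of $D_{u_-}$ we have $g(Y,Z)=0$, and
$g=\Theta_U$ whenever the first argument is $Y$, $Z$ or $[Y,Z]$. Koszul's
formula therefore reads
\[
2g(\nabla_\xi Y,Z)=d\Theta_U(\xi,Y,Z)=0\qquad\text{for all }\xi .
\]
Thus every $D_u$ is parallel. So are $P_U$, $\Theta_U$ and
$\Om_{u_+}=\frac12H_{++}\Theta_U$.

b) For a real pencil, $\tau$ maps $D_u$ to $D_{ju}$. Hence
$\tau P_U=P_{jU}\tau$ and $\tau^*g=\bar g$. If $U\in\Sp_1$, then
$jU=(u_-,-u_+)$, so $iP_U$ commutes with $\tau$. In the flat model $iP_U$ is
right multiplication by $U\,\mathrm{diag}(i,-i)\,U^{-1}$, which runs through
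the unit imaginary quaternions. These parallel skew endomorphisms make
$(V^\tau,g)$ pseudo-hyperk\"ahler.

Conversely, given a germ of such a structure, choose analytic coordinates
which identify it with the flat model at the base point. Each $\Om^o_u$ is a
complex combination of the three flat K\"ahler forms. Take the same
combination of the given K\"ahler forms and extend it holomorphically. By
parallel transport and the identity theorem, this is a real pencil inducing
the given structure.

Finally, an isomorphism $\chi$ of pencils is an isometry with
$d\chi_0=\mathrm{id}$, so it is unique. If both pencils are real, it follows
that $\tau\chi\tau=\chi$.
\end{proof}

\subsection{Prepotentials and bridges}
\begin{definition}
A \emph{prepotential} is a function $\cL(z,U)=O(z^3)$ of charge $4$. It is
\emph{normal} if $H_{--}\cL=0$, and \emph{real} if it equals
$\wt\cL(z,U):=\overline{\cL(jz,jU)}$. Its Hamiltonian field $X=X_\cL$ is
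defined by $\om(w,X)=d\cL(w)$. A \emph{bridge} for $\cL$ is a $W$-valued
function $\f(x,U)$ of charge $1$ such that
\begin{equation}\label{bridge}
H_{++}\f=X(\f,U),\qquad \f=xu_++O(x^2).
\end{equation}
\end{definition}

The map $U\mapsto jU$ is antiholomorphic and commutes with right
multiplication by real matrices. Hence $\cL\mapsto\wt\cL$ is an antilinear
involution which preserves normality. If $\f$ is a bridge for $\cL$, then
$\wt\f(x,U):=j^{-1}\f(\tau x,jU)$ is a bridge for $\wt\cL$, and
\begin{equation}\label{conj}
\wt\f(\cdot,U)^*\om=\overline{\tau^*\big(\f(\cdot,jU)^*\om\big)} .
\end{equation}

\section{The main theorems}\label{main}

\begin{theo}\label{thA}
Every prepotential $\cL$ has a bridge $\f$, unique up to a coordinate change
$x\mapsto x+O(x^2)$. The formula
\begin{equation}\label{darboux}
\Om_{u_+}=\f(\cdot,U)^*\om
\end{equation}
defines a pencil. If $\cL$ is real, $\f$ can be chosen so that the pencil is
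real.
\end{theo}

When \eqref{darboux} holds for some bridge, we call $\cL$ a prepotential
\emph{of} $\Om$. Isomorphic pencils have the same prepotentials.

Given a pencil, let $R_x$ be the curvature tensor of $g$ at $\exp x$, carried
back to $0$ by parallel transport along the radial geodesic. Our convention is
$R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$. For $z\in W$
define $\alpha,\beta\in V$ by
\begin{equation}\label{ab}
\alpha=(z,0)\,U^{-1},\qquad \beta=(0,z)\,U^{-1}.
\end{equation}
Then $\alpha_+=\beta_-=z$ and $\alpha_-=\beta_+=0$. Moreover
$H_{++}\alpha=-\beta$, $H_{--}\alpha=0$ and $H_{--}\beta=-\alpha$.

\begin{theo}\label{thB}
Every pencil has exactly one normal prepotential, namely
\begin{equation}\label{formula}
\cL(z,U)=\frac12\int_0^1t(1-t)^2\,
g^o\big(R_{t\alpha}(\alpha,\beta)\beta,\alpha\big)\,dt .
\end{equation}
It is real if the pencil is real.
\end{theo}

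\begin{cor}\label{cor}
{\rm a)} A real prepotential determines a germ of a real analytic
pseudo-hyperk\"ahler metric of signature $(4p,4q)$, unique up to isometry, and
every class in $\HK_{p,q}$ is obtained. Calling prepotentials equivalent when
their real parts $\frac12(\cL+\wt\cL)$ give isometric metrics, we get a
bijection between $\HK_{p,q}$ and the set of equivalence classes.

{\rm b)} The isomorphism classes of germs of real analytic
pseudo-hyperk\"ahler structures $(g,J_1,J_2,J_3)$ of this signature correspond
bijectively to the $\Sp_{p,q}$-orbits of real normal prepotentials.
\end{cor}

\begin{proof}
Part a) follows from the two theorems and Lemma \ref{pencil}\,b). For b), an
isomorphism of germs on $V^\tau$ is analytic, being an isometry. Its
holomorphic extension is an isomorphism of pencils composed with a map
$x\mapsto Bx$, where $B\in\Sp_{p,q}$. This map replaces $\f$ by
$B\f(B^{-1}x,U)$ and $\cL$ by $\cL(B^{-1}z,U)$. Now apply Theorem \ref{thB}.
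\end{proof}

\section{Holomorphic functions on $\Sp_1(\bC)$}\label{harm}

For $r>1$ let $\cN_r=\{U:\|U\|<r\}$, where $\|\cdot\|$ is the operator norm.
This is a connected, relatively compact neighbourhood of $\Sp_1$ in
$\Sp_1(\bC)$, invariant under $\Sp_1$ and $j$. A holomorphic function on
$\cN_r$ is determined by its restriction to $\Sp_1$. Let $\cO_k$ be the Banach
space of bounded holomorphic maps $\cN_r\to W$ of charge $k$.

\begin{lem}\label{lem}
Let $f$ be holomorphic on $\cN_r$, of charge $k$.

{\rm a)} If $H_{++}f=0$, then $f$ is a homogeneous polynomial of degree $k$ in
$u_+$. In particular $f=0$ if $k<0$.

{\rm b)} If $k<0$ and $H_{--}H_{++}f=0$, then $f=0$.

{\rm c)} With $dA$ the Haar probability measure, the formula
\[
Th(U)=\int_{\Sp_1}\frac{(A_{22})^2}{A_{21}}\,h(UA)\,dA
\]
defines a bounded operator $T\colon\cO_3\to\cO_1$ with $H_{++}Th=h$. It
commutes with $h\mapsto\wt h$, where $\wt h(U)=j^{-1}h(jU)$.
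\end{lem}

\begin{proof}
For $\zeta\in\bC$ put $\rho=1+|\zeta|^2$ and
\[
U_\zeta=\rho^{-1/2}\begin{pmatrix}1&-\bar\zeta\\ \zeta&1\end{pmatrix},\qquad
\wh f(\zeta)=\rho^{k/2}f(U_\zeta).
\]
Then $\wh f$ determines $f$. Since
$U_\zeta^{-1}\p_{\bar\zeta}U_\zeta=-\rho^{-1}
\left(\begin{smallmatrix}\zeta/2&1\\0&-\zeta/2\end{smallmatrix}\right)$, we
have
\begin{equation}\label{dbar}
\p_{\bar\zeta}\wh f=-\rho^{-2}\,\wh{H_{++}f}.
\end{equation}

a) The function $\wh f$ is entire and $O(|\zeta|^k)$, so it is a polynomial of
degree at most $k$.

b) In $L^2(\Sp_1)$ the operator $H_{--}$ is the formal adjoint of $H_{++}$.
Hence $H_{++}f=0$, and a) applies.

c) The kernel is integrable, so $Th$ is holomorphic and $T$ is bounded in the
supremum norm. For $U\in\Sp_1$, the substitution $U'=UA$ gives
\[
Th(U)=\int_{\Sp_1}
\frac{\langle u_+,u'_-\rangle^2}{\langle u_+,u'_+\rangle}\,h(U')\,dU',
\]
which has charge $1$. The integrand has charge $0$ in $U'$, and Haar measure
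projects to $d^2\zeta/\pi\rho^2$. Therefore
\[
\wh{Th}(\zeta)=-\frac1\pi\int_\bC
\frac{(1+\zeta\bar\zeta')^2}{\zeta-\zeta'}\;
\frac{\wh h(\zeta')}{(1+|\zeta'|^2)^4}\;d^2\zeta' .
\]
As $1/\pi\zeta$ is a fundamental solution of $\p_{\bar\zeta}$, we get
$\p_{\bar\zeta}\wh{Th}=-\rho^{-2}\wh h$. By \eqref{dbar}, $H_{++}Th=h$. The
last assertion holds because $(jU)A=j(U\bar A)$ and the kernel is a rational
function with real coefficients.
\end{proof}

\section{The metric of a prepotential}\label{pfA}
\centerline{\sc Proof of Theorem \ref{thA}}

\step{Step 1: The bridge.}
The field $X$ has charge $3$ and is $O(z^2)$. For $\delta$ small it is
holomorphic and bounded on $\{|z|<\delta\}\times\cN_r$. So
$N(f)=T\big[X(f(\cdot),\cdot)\big]$ is a holomorphic map from a ball about $0$
in $\cO_1$ to $\cO_1$, with $N(f)=O(\|f\|^2)$. By the inverse function
theorem, the equation
\begin{equation}\label{fix}
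\f-N(\f)=xu_+
\end{equation}
has a unique small solution for small $x$. It is holomorphic in $x$ and equals
$xu_++O(x^2)$. By uniqueness, the solutions for different $r$ define one germ
along $\{0\}\times\Sp_1(\bC)$. Applying $H_{++}$ to \eqref{fix} gives
\eqref{bridge}.

Let $\f'$ be any bridge. Then $H_{++}$ annihilates $\f'-N(\f')$. By Lemma
\ref{lem}\,a) this function is $\chi(x)u_+$, where $\chi(x)=x+O(x^2)$ is a
holomorphic map into $V$. Hence $\f'(x,U)=\f(\chi(x),U)$.

\step{Step 2: The pencil.}
The form $\f^*\om$ is closed, has rank at most $2n$ and charge $2$, and equals
$\Om^o_{u_+}$ at $x=0$. Since $X$ is Hamiltonian,
\begin{equation}\label{lie}
H_{++}(\f^*\om)=\f^*(\Lie_X\om)
\end{equation}
vanishes. By Lemma \ref{lem}\,a), $\f^*\om$ is quadratic in $u_+$, so it is a
pencil.

If $\cL$ is real, Lemma \ref{lem}\,c) shows that $\wt\f$ also solves
\eqref{fix}. Hence $\wt\f=\f$, and the pencil is real by \eqref{conj}. \qed

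\section{The prepotential of a metric}\label{pfB}
\centerline{\sc Proof of Theorem \ref{thB}}

\medskip
The exponential map of $g$ is tangent to the identity, so we may assume that
$x$ is a system of normal coordinates.

\step{Step 1: Darboux coordinates.}
The distribution $D_{u_-}$ is parallel, so its leaf $S$ through $0$ is totally
geodesic. Hence $S$ is the linear subspace parametrised by
$z\mapsto\alpha(z,U)$. For $Y,Z\in D_{u_-}$ and any $\xi,\eta$,
\begin{equation}\label{flat}
g(R(Y,Z)\xi,\eta)=g(R(\xi,\eta)Y,Z)=0,
\end{equation}
because $D_{u_-}$ is parallel and isotropic. So $S$ is flat, and the
coordinate fields of its normal coordinates $z$ are parallel. The parallel
form $\Om_{u_+}$ then has constant coefficients on $S$, that is,
$\alpha^*\Om_{u_+}=\om$.

The leaf $S$ is a transversal of complementary dimension to the foliation
$D_{u_+}$. By the Frobenius theorem, with $U$ as a parameter, there is a
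unique $\f(x,U)$ which is constant on the leaves of $D_{u_+}$ and satisfies
\begin{equation}\label{proj}
\f(\alpha(z,U),U)=z .
\end{equation}
It equals $xu_++O(x^2)$. It has charge $1$, because $\alpha$ has charge $0$.
The forms $\Om_{u_+}$ and $\f^*\om$ are closed, have kernel $D_{u_+}$ and
agree on $S$. Hence they are equal.

\step{Step 2: The prepotential.}
The flow of $H_{++}$ fixes $u_+$, and so fixes the foliation $D_{u_+}$.
Therefore $H_{++}\f$ is also constant on its leaves:
\[
H_{++}\f=X(\f,U),
\]
where $X(z,U)$ has charge $3$ and is $O(z^2)$. As $H_{++}\Om_{u_+}=0$ and $\f$
is a submersion, \eqref{lie} gives $\Lie_X\om=0$. Thus $X=X_\cL$ for a unique
prepotential $\cL$, and $\cL$ is a prepotential of $\Om$.

\step{Step 3: The formula.}
Applying $H_{++}$ to \eqref{proj} gives $X(z,U)=d\f_\alpha(\beta)$. In normal
coordinates, the vector $\beta$ at the point $\alpha$ is $J(1)$, where $J$ is
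the Jacobi field along $t\mapsto t\alpha$ with $J(0)=0$ and $J'(0)=\beta$.
Identify the tangent spaces along this geodesic with $V$ by parallel
transport. Then $d\f(\xi)=\xi_+$, since both sides vanish on $D_{u_+}$ and, by
Step 1, agree on $D_{u_-}$. So $X=J(1)_+$.

The Jacobi equation is $J''=R_{t\alpha}(\alpha,J)\alpha$, and its right side
lies in $D_{u_-}$. Hence $J-t\beta\in D_{u_-}$, and \eqref{flat} reduces the
equation to $J''=t\,R_{t\alpha}(\alpha,\beta)\alpha$. Integrating twice,
\[
J(1)=\beta+\int_0^1t(1-t)\,R_{t\alpha}(\alpha,\beta)\alpha\,dt .
\]
Since $\om(z,\xi_+)=-g^o(\xi,\beta)$ and $g^o(\beta,\beta)=0$, we obtain
\[
z^a\frac{\p\cL}{\p z^a}=\om(z,X)=\int_0^1t(1-t)\,
g^o\big(R_{t\alpha}(\alpha,\beta)\beta,\alpha\big)\,dt .
\]
The Taylor term of degree $m$ in $x$ of $R_x$ contributes the term of degree
$m+4$ in $z$. Now \eqref{formula} follows from
\[
\frac1{m+4}\int_0^1t^{m+1}(1-t)\,dt=\frac12\int_0^1t^{m+1}(1-t)^2\,dt .
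\]
The operator $H_{--}$ annihilates $\alpha$ and $\alpha\wedge\beta$, so $\cL$
is normal.

\step{Step 4: Uniqueness and reality.}
Let $\cL'$ be another normal prepotential of $\Om$, with bridge $\f'$. The
fibres of $\f'$ are also the leaves of $D_{u_+}$. So $\f'=F(\f,U)$, where
$F(z,U)=z+O(z^2)$ has charge $1$. Applying $H_{++}$ gives
\[
X_{\cL'}(F,U)=H_{++}F+dF(X_\cL).
\]
Suppose $F\neq z$, and let $F_m$ be the lowest nonzero Taylor term of $F-z$,
of degree $m\ge2$. Both fields are $O(z^2)$, so $H_{++}F_m$ is the term of
degree $m$ of $X_{\cL'}-X_\cL$. By normality $H_{--}H_{++}F_m=0$. The
coefficients of $F_m$ have charge $1-m<0$, so $F_m=0$ by Lemma \ref{lem}\,b),
a contradiction. Hence $F=z$ and $\cL'=\cL$.

If $\Om$ is real, \eqref{conj} shows that $\wt\cL$ is a normal prepotential of
$\Om$. So $\wt\cL=\cL$. \qed

\section{Construction of the metric}\label{recipe}

Given a real prepotential, the metric is obtained as follows.

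\step{Step 1.} Iterate $\f\mapsto xu_++T[X_\cL(\f,\cdot)]$, starting from
$\f=xu_+$. For small $x$ this is a contraction, and its limit is the bridge.

\step{Step 2.} Compute $\f^*\om$ at $U=I$, and at two other values of $U$ with
non-proportional $u_+$, to obtain the pencil.

\step{Step 3.} Form $g$ by \eqref{metric} and restrict it to $V^\tau$.

\medskip
Without the final restriction, this applies to any prepotential. For example,
let $n=1$, $\om=\langle\cdot,\cdot\rangle$ and $\cL=(z^1)^4$, so that
$X=(0,4(z^1)^3)$. By Lemma \ref{lem}\,a), the solutions of charge $1$ of
$H_{++}\f=X(\f)$ are
\[
\f^1=yu_+,\qquad \f^2=vu_++4(yu_+)^2(yu_-),
\]
with arbitrary row vectors $y,v$. They give
\begin{equation}\label{pp}
g=2(dy_1\,dv_2-dy_2\,dv_1)-8(y_2\,dy_1-y_1\,dy_2)^2 .
\end{equation}
These are normal coordinates. At the origin
$g^o(R(\alpha,\beta)\beta,\alpha)=24(z^1)^4$, in agreement with
\eqref{formula}.

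\appendix
\section{Comparison with the frame formulation}

\subsection{Canonical hk-frames}
In \cite[Theorems 4.5 and 4.6]{DS} the parametrisation is phrased in terms of
frames. We recover that form here, for germs along an orbit of the structure
group.

Given a pencil, let $Q$ be the $\Sp_n(\bC)$-bundle of linear isomorphisms from
the flat model to the tangent spaces. Let $(e_a)$ be a basis of $W$. On
$\Sp_1(\bC)\times Q$ consider $H_0$, $H_{\pm\pm}$, the generators $E_A$ of the
structure group, and the horizontal fields $e_{-a}$ and $e_{+a}$ which
correspond to $(e_a,0)U^{-1}$ and $-(0,e_a)U^{-1}$. Then
$[H_{\pm\pm},e_{\mp a}]=e_{\pm a}$, $[H_{\pm\pm},e_{\pm a}]=0$, and
$[e_{+a},e_{-b}]$ is vertical. These fields form an \emph{hk-frame} in the
sense of \cite{DS}. Every hk-frame is locally of this kind, since its defining
brackets are the structure equations of a torsion-free connection whose
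$\Sp_1(\bC)$ part is flat. An \emph{hk-pair} is such a frame together with a
real slice, as in Lemma \ref{pencil}\,b).

A \emph{canonical} frame is an hk-frame written in coordinates
$(U,B,z^+,z^-)$ of the following kind. The function $B$ is equivariant, of
charge $0$, with values in $\Sp_n(\bC)$. The $z^\pm$ are $W$-valued functions
of $(x,U)$, of charge $\mp1$. They satisfy
\begin{gather}
e_{+a}z^-=0,\qquad e_{+a}B=0,\qquad e_{+a}z^+=e_{-a}z^-=Be_a,\label{can}\\
H_{++}z^++z^-=0\quad\text{where }z^+=0.\label{norm}
\end{gather}

\emph{A canonical frame has a prepotential, which determines it.} By
\eqref{can}, $(z^-)^*\om=\Om_{u_+}$. Step 2 of Sect.~\ref{pfB} then gives the
first of the equations
\begin{equation}\label{H}
H_{++}z^-=X(z^-,U),\qquad H_{++}B=X'B,\qquad H_{++}z^+=-z^-+X'z^+ ,
\end{equation}
where $X$ is Hamiltonian and $X'=\p X/\p z$. Here the Hamiltonian $\cL$ may
have terms of low degree. The second equation follows on applying $e_{-a}$. The
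difference of the two sides of the third is annihilated by the $e_{+a}$, so it
vanishes by \eqref{norm}. Thus $\cL$ determines $H_{++}$. As observed in
\cite{DS}, $H_{++}$ determines $H_{--}$. Indeed, the difference of two
candidates commutes with $H_{++}$, and its components along $e_{-a}$, $E_A$,
$e_{+a}$ have negative charge, so they vanish in turn by Lemma \ref{lem}\,a).
Finally $e_{-a}=[H_{--},e_{+a}]$.

\emph{Every normal prepotential has a canonical frame.} For any prepotential,
with bridge $\f$, put
\[
z^-=\f,\qquad Be_a=e_{-a}\f,\qquad z^+=-H_{--}\f .
\]
These are coordinates near $x=0$, and $B$ is symplectic by \eqref{darboux}.
We have $e_{+a}z^+=[H_{--},e_{+a}]\f=Be_a$ and
$e_{+a}Be_b=[e_{+a},e_{-b}]\f=0$, so \eqref{can} holds. Applying $H_{--}$ to
\eqref{bridge} gives
\begin{equation}\label{right}
H_{++}z^+=-z^-+X'z^+-(H_{--}X)(z^-,U).
\end{equation}
For normal $\cL$ this implies \eqref{norm}. By Theorem \ref{thB}, every
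hk-pair is therefore equivalent to a canonical one. For general $\cL$, the
same construction works with \eqref{right} in place of \eqref{norm}.

\subsection{The corrections}
In the examples, $n=1$ and $\om=\langle\cdot,\cdot\rangle$.

\step{Reality.}
A canonical hk-pair of signature $(4,0)$ with prepotential $(z^1)^4$ would
give a positive definite hyperk\"ahler real slice of \eqref{pp}. The fields
$\p/\p v_i$ are Killing and have closed duals, so they are parallel. The slice
would then have a nonzero parallel vector field, hence a parallel frame, and
would be flat. But \eqref{pp} is not flat on any open set. So the existence
assertion of \cite[Theorem 4.6]{DS} fails without a reality condition.

\step{Terms of low degree.}
In a canonical frame, restrict $z^-$ and $B$ to $\Sp_1(\bC)$ times one point
of $Q$. This gives solutions $\f_0(U)$ and $B_0(U)$ of the first two equations
\eqref{H}. The substitution $z\mapsto\f_0+B_0z$ preserves $\om$. It replaces
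$\cL$ by $\cL(\f_0+B_0z,U)$ minus its Taylor polynomial of degree two. Hence
every $\cL$ for which the assertion of \cite{DS} holds reduces to one which is
$O(z^3)$.

The solution $B_0$ need not exist. For the real function
$\cL=-\frac12\langle u_+,z\rangle^2$ we have $X'u_-=u_+=H_{++}u_-$. Then
$B_0^{-1}u_-$ would be a nonzero function of charge $-1$ annihilated by
$H_{++}$, contrary to Lemma \ref{lem}\,a).

\step{The normalisation \eqref{norm}.}
In a canonical frame, $z^++H_{--}z^-$ is annihilated by the $e_{+a}$, so it is
a function $w(z^-,U)$ of charge $-1$. By \eqref{H},
\[
H_{++}w+dw(X)-X'w=H_{--}X .
\]
Take $\cL=(z^1)^4u^1_+u^1_-$ and expand $w$ about $z=0$. The terms of degree
less than three vanish by Lemma \ref{lem}\,a), and then
$H_{++}w_3=H_{--}X\ne0$. Since $H_{--}^2X=0$, this contradicts Lemma
\ref{lem}\,b). So for non-normal $\cL$, \eqref{norm} cannot in general be
achieved near $z^-=0$.

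\step{Domains.}
In \cite{DS} functions are defined on products $\Sp_1(\bC)\times\mathcal V$,
with $\mathcal V\subset\bC^{4n}$ a neighbourhood of $0$. They restrict to
germs in our sense. We do not claim that \eqref{formula} extends to such a
product, and small products cannot serve as ranges of bridges. Indeed, suppose
that $u_+\otimes z^++u_-\otimes z^-$ lay in a bounded set $\mathcal V$ for all
$U$. By Liouville's theorem it would be independent of $U$. Then $X=0$ and the
metric would be flat.

\begin{thebibliography}{99}
\bibitem{AMS} T. Adamo, L. Mason and A. Sharma, \emph{Twistor sigma models for
quaternionic geometry and graviton scattering}, arXiv:2103.16984.
\bibitem{DS} C. Devchand and A. Spiro, \emph{On pseudo-hyperk\"ahler
prepotentials}, J. Math. Phys. \textbf{57} (2016), 102501; arXiv:1502.07588.
\bibitem{GIOS1} A. Galperin, E. Ivanov, V. Ogievetsky and E. Sokatchev,
\emph{Harmonic supergraphs: Green functions}, Class. Quantum Grav. \textbf{2}
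(1985), 601--616.
\bibitem{GIOS2} A. Galperin, E. Ivanov, V. Ogievetsky and E. Sokatchev,
\emph{Gauge field geometry from complex and harmonic analyticities II.
Hyper-K\"ahler case}, Ann. Phys. \textbf{185} (1988), 22--45.
\bibitem{GIOS3} A. Galperin, E. Ivanov, V. Ogievetsky and E. Sokatchev,
\emph{Harmonic Superspace}, Cambridge University Press, 2001.
\bibitem{Gi} S. G. Gindikin, \emph{A construction of hyper-K\"ahler metrics},
Funct. Anal. Appl. \textbf{20} (1986), 238--240.
\bibitem{H} N. J. Hitchin, \emph{The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.
\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108}
(1987), 535--589.
\bibitem{N} E. T. Newman, \emph{Heaven and its properties}, Gen. Rel. Grav.
\textbf{7} (1976), 107--111.
\bibitem{P1} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory},
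Gen. Rel. Grav. \textbf{7} (1976), 31--52.
\bibitem{P2} R. Penrose, \emph{Null hypersurface initial data for classical
fields of arbitrary spin and for general relativity}, Gen. Rel. Grav.
\textbf{12} (1980), 225--264.
\end{thebibliography}
\end{document}
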